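\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\uv}{\underline v}
\newcommand{\wcr}{\mathrm{WCR}}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\leb}{\mathrm{Leb}}
\newcommand{\bfr}{\mathbf R}
\newcommand{\one}{\mathbf 1}

\title{Regret-Minimizing Project Choice\\ with Hidden Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent decides which of his available projects to disclose, and a principal adopts at most one of them. Guo and Shmaya (2023) found the minimax regret when the principal verifies both parties' payoffs and these payoffs range over a rectangle. We solve the problem, for all parameter values, when the agent's payoffs are private. With unrestricted proposals, a random hurdle is optimal and admissible. If payoffs range over the unit square, the minimax regret is $1/e$, against $1/4$ under full verification. We also solve the single-project environment, and we find the number of projects the agent must be allowed to propose to reach the unrestricted optimum: it is two, three, or infinite. Finally, we remove the rectangle assumption from the Guo--Shmaya formula, and we characterize the attainable regret under partial verification.
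\end{abstract}

\section{Introduction}

A firm's headquarters can audit the profit forecast of a project that a division submits. It can rarely audit what the project is worth to the division's manager, who may care about prestige, workload, or his next job. The headquarters then faces two kinds of private information. It does not know which projects were left out of the proposal, and it does not know how the manager ranks the ones that were put in.

Guo and Shmaya (2023), henceforth GS, analyze the first kind. A project is a pair $(u,v)\in[\underline u,1]\times[\uv,1]$ of payoffs to an agent (he) and a principal (she). Both numbers become known once the project is proposed. Write $c=\underline u$. The main theorem of GS shows that, if any number of projects may be proposed, the least worst-case regret is
\begin{equation}\label{eq:gs}
R^m_{\obs}=\max_{v\in[\uv,1]}\frac{(1-c)v(1-v)}{1-cv}.
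\end{equation}
Their mechanism holds the agent to an exact expected payoff, and so it depends on observing $u$. They list the case of unobserved $u$ as an open problem, and remark that cheap talk might be useful there.

This paper solves that problem. The difficulty is that the agent's incentives can no longer be summarized by one promised payoff. His preferences have as many dimensions as he has projects, and the principal may screen them with menus of lotteries.

\paragraph{Main results.}
Theorem \ref{th:multi} gives the minimax regret and an optimal mechanism for all $c$ and $\uv$. The mechanism assigns each project a score that depends only on $v$. A proposal whose best score is $p$ is approved with probability $p$. A hurdle is then drawn uniformly from $[cp,p]$, and the agent gets his favorite among the projects whose scores clear it. No other mechanism dominates this one. For $\uv=0$ the minimax regret is
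\begin{equation}\label{eq:series}
R^m=\left(\sum_{n=0}^\infty\ \prod_{k=1}^n\frac{1+c+\dots+c^{k-1}}{k}\right)^{-1}.
\end{equation}
Theorem \ref{th:single} solves the environment in which one project may be proposed. The two tiers of GS become a sequence of tiers with approval probabilities $1,c,c^2,\dots$.

When $u$ is observed, proposals of two projects are always enough. Theorem \ref{th:K} determines what replaces this result. Two are enough if $c=0$. If $c>0$ and $\uv\geqslant 1/(c+e(1-c))$, three are necessary and sufficient. In all remaining cases, every finite limit strictly raises the minimax regret.

Theorem \ref{th:general} drops the rectangle. If $u$ is observed, the minimax regret on an arbitrary domain $D$ is
\begin{equation}\label{eq:pair}
\sup\left\{\frac{v(u-u')(v'-v)}{uv'-u'v}\ :\ (u,v),(u',v')\in D,\ u>u',\ v<v'\right\},
\end{equation}
of which \eqref{eq:gs} is a special case. If the principal learns only an interval containing $u$, we characterize the attainable regret by linear constraints. One consequence is that cheap talk never lowers the minimax regret when proposals are unrestricted.

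\paragraph{Related literature.}
The project-choice model is due to Armstrong and Vickers (2010), who take a Bayesian approach. Gan and Li (2026) study the disclosure of choice sets under a prior, with project choice as an application. We take the regret formulation from GS. Our tiers iterate their idea of scaling down the approval of poor projects, and our proof of \eqref{eq:pair} adapts their proposal-wide maximal-payoff mechanism.

Kleinberg and Kleinberg (2018) use thresholds on the principal's payoff to obtain approximation guarantees under a prior. Bechtel and Dughmi (2021) consider menus of lotteries in a related model. Frankel (2014) studies delegation that is robust to the agent's preferences. He et al.\ (2026) obtain random delegation sets under minimax regret, and Hu et al.\ (2026) apply that criterion to capital budgeting with unknown private benefits. In these last three papers the agent cannot conceal feasible actions.

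For $c=0$ our hurdle, measured in the principal's payoff, has the same distribution as the random price of Bergemann and Schlag (2008), in whose pricing problem the constant $1/e$ also appears. For $c>0$ it is governed by a version of the pantograph equation (Kato and McLeod, 1971).

\section{Model and mechanism}

Until subsection \ref{se:general}, the domain is $D=[c,1]\times[\uv,1]$ with $c,\uv\in[0,1)$. (If either parameter is $1$, letting the agent choose gives zero regret.) The agent's \emph{type} is a finite list $A=(u_i,v_i)_{i\in I}$ of projects in $D$. Repetitions are allowed, although our lower bounds use only types with distinct $v_i$. A \emph{lottery} is a vector $x\in\bfr_+^I$ with total mass $|x|\leqslant1$. It gives $u\cdot x$ to the agent and $v\cdot x$ to the principal.

A \emph{report} consists of an ordered list of at most $K$ different members of $A$, called the proposal, and a cheap-talk message from a set chosen by the principal. A \emph{mechanism} observes the message and the principal's payoffs from the proposed projects, and selects a lottery over those projects. We call $K=1$ the \emph{single-project} environment and $K=\infty$ the \emph{multiproject} environment. A mechanism \emph{implements} the choice function $f$ if, for each type $A$, the lottery $f(A)$ results from a mixture of reports that are optimal for $A$. As in GS, the principal may thus select among the agent's best responses.

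Fix a mechanism. The set $Z(v)$ of lotteries that a type can obtain by some report depends only on $v=(v_i)_{i\in I}$. For $u\in\bfr^I$ let
\[
U(v,u)=\sup_{z\in Z(v)}u\cdot z.
\]
This function is convex, Lipschitz, positively homogeneous and nondecreasing in $u$. It does not fall when a project is added to the list. If $f$ is implemented and $A=(u_i,v_i)_{i\in I}$, then
\begin{equation}\label{eq:ic}
u\cdot f(A)=U(v,u),\qquad u'\cdot f(A)\leqslant U(v,u')\quad\text{for all }u'\in\bfr^I.
\end{equation}

\section{The principal's problem}

The \emph{regret} at type $A$ is $\max_i v_i-v\cdot f(A)$, or zero if $A$ is empty. The \emph{worst-case regret} $\wcr(f)$ is its supremum over types. We write $R_K$ for the infimum of $\wcr(f)$ over choice functions that are implementable with proposals of size at most $K$. An implementable $f$ is \emph{admissible} if no implementable choice function has weakly lower regret at all types and strictly lower regret at one.

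\section{Optimal mechanisms}

\subsection{Preliminary intuition}

The following calculation is informal and is not used in the proofs. Let $c=\uv=0$, and suppose the principal aims at regret $r$. Consider projects worth $r<v_1<\dots<v_n=1$ to her. If the first is proposed alone, she must adopt it with probability $(v_1-r)/v_1$. When the second is added, she cannot take this probability back, because the agent may care only about the first. To keep her regret at $r$, she puts a further probability $(v_2-v_1)/v_2$ on the second. Along a fine grid these probabilities sum to about $\int_r^1dv/v$. The sum cannot exceed one, which suggests $r\geqslant 1/e$.

If $c>0$, each unit of probability on a new project is worth at least $c$ to the agent. The principal can then withdraw $c$ units from the old projects, and she withdraws them from the worst ones. Probability enters at the top and leaves at the bottom, $c$ times as fast. This produces the window $[cp,p]$.

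\subsection{Optimal mechanism in the single-project environment}

With the convention $0^0=1$, let
\[
r_n=\frac{1-\uv\,c^{\binom n2}}{\sum_{k=0}^{n-1}c^{\binom k2}},\qquad R^s=\inf_{n\geqslant1}r_n.
\]

\begin{theorem}[Single-project environment]\label{th:single}
Let $K=1$.
\begin{enumerate}[(i)]
\item Every implementable choice function has $\wcr\geqslant R^s$.
\item The bound is attained without messages. If $c=0$, approve exactly the projects with $v\geqslant1/2$. If $c>0$, let $t_0=1$ and $t_{k+1}=(t_k-R^s)/c^k$, stopping if a term is at most $\uv$. This sequence is strictly decreasing. Approve with probability $c^k$ if $v\in[t_{k+1},t_k)$, approve for sure if $v=1$, and reject otherwise.
\end{enumerate}
\end{theorem}

Moving down one tier multiplies the approval probability by $c$. This offsets the largest possible gain in $u$, so the agent is willing to propose from his highest tier.

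\subsection{Optimal mechanism in the multiproject environment}

For a bounded Borel function $h$ on $[0,1]$, let
\[
(Th)(y)=\frac1{1-c}\int_{cy}^y h(z)\,dz.
\]
For $r\geqslant0$, let
\[
\phi_r(y)=\bigl(r-\uv(1-y)\bigr)^+,\qquad g_r=\uv+\sum_{n=0}^\infty T^n\phi_r.
\]
Define $R^m$ as the unique solution of
\begin{equation}\label{eq:Rm}
g_{R^m}(1)=1,
\end{equation}
and write $g=g_{R^m}$. Claim \ref{cl:g} shows that these objects are well defined and that $g$ is a continuous nondecreasing solution of
\begin{equation}\label{eq:g}
g=\max\{\uv,\ R^m+Tg\}.
\end{equation}
The \emph{score} of $v\in[0,1]$ is $q(v)=\max\{y:g(y)\leqslant v\}$, with $q(v)=0$ if $v<g(0)$. Thus
\begin{equation}\label{eq:inverse}
q(v)\geqslant y\iff v\geqslant g(y)\qquad\text{for }0<y\leqslant1.
\end{equation}

The \emph{random-hurdle mechanism} uses no messages. Let $p$ be the highest score in the proposal, or zero if the proposal is empty.
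\begin{enumerate}[(1)]
\item With probability $1-p$, no project is adopted.
\item With probability $p$, a hurdle $y$ is drawn uniformly from $[cp,p]$. Among the proposed projects with $v\geqslant g(y)$, the one with the lowest $v$ is adopted. Ties go to the project listed first.
\end{enumerate}

\begin{theorem}[Multiproject environment]\label{th:multi}
Let $K=\infty$. For all $c,\uv\in[0,1)$:
\begin{enumerate}[(i)]
\item Every implementable choice function has $\wcr\geqslant R^m$.
\item Under the random-hurdle mechanism, it is a best response to propose one copy of each Pareto-undominated project in $A$. The resulting choice function $f^*$ has $\wcr(f^*)=R^m$.
\item The choice function $f^*$ is admissible.
\end{enumerate}
\end{theorem}

Along the Pareto frontier a lower $v$ means a higher $u$. Step (2) therefore gives the agent his favorite project among those that clear the hurdle. His best response depends only on how he ranks the projects, and part (i) says that eliciting the intensity of his preferences cannot improve the guarantee.

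Equation \eqref{eq:Rm} has an explicit solution at both ends of the range of $\uv$. Formula \eqref{eq:series} holds whenever $\uv$ does not exceed its right-hand side. At the other end,
\begin{equation}\label{eq:log}
R^m=(1-c)\,\uv\,\ln\frac{1-c\uv}{(1-c)\uv}\qquad\text{if }\uv\geqslant v^*:=\frac1{c+e(1-c)}.
\end{equation}
For $c=\uv=0$ we get $R^m=1/e$ and $q(v)=(1+\ln v)^+$.

\subsection{Comparing the $\wcr$ across environments}

Let $\uv=0$. The single-project value of GS is then $R^s_{\obs}=(1-c)/(2-c)$. The four values compare as follows.
\[
\begin{array}{l|cc|cc}
 & \multicolumn{2}{c|}{u\text{ observed}} & \multicolumn{2}{c}{u\text{ hidden}}\\
 & R^s_{\obs} & R^m_{\obs} & R^s & R^m\\ \hline
c=0 & 1/2 & 1/4 & 1/2 & 1/e\\
c=1/2 & 0.333 & 0.172 & 0.379 & 0.285
\end{array}
\]
As $c\to1$, both observed values are asymptotic to $1-c$. Hidden preferences change the order of magnitude.

\begin{proposition}\label{pr:asym}
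If $\uv=0$ and $c\to1$, then $R^s\sim\sqrt{2(1-c)/\pi}$ and $R^m\sim\sqrt{(1-c)/\pi}$.
\end{proposition}

\section{Extensions and discussion}

\subsection{Intermediate environments}

The Pareto frontier can be arbitrarily long. Rounding each $v$ down to a grid of $K$ points before applying the random-hurdle mechanism shows that $R_K\leqslant R^m+(1-\uv)/K$. The next theorem says exactly when a limit costs nothing.

\begin{theorem}[Two, three, or infinitely many]\label{th:K}
Let $K$ be finite.
\begin{enumerate}[(i)]
\item If $c=0$, then $R_K=R^m$ if and only if $K\geqslant2$.
\item If $c>0$ and $\uv\geqslant v^*$, then $R_K=R^m$ if and only if $K\geqslant3$.
\item If $c>0$ and $\uv<v^*$, then $R_K>R^m$.
\end{enumerate}
Whenever $R_K=R^m$, the infimum is attained.
\end{theorem}

In the mechanisms for (i) and (ii), the agent uses a message to pick a lottery from a menu. The obstacle in (iii) is that an optimal lottery must keep some probability at every payoff level from which the principal would later withdraw it. When $c>0$ and $\uv<v^*$, there is a continuum of such levels.

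\subsection{General domains, partial verification, and cheap talk}\label{se:general}

Let $\Sigma$ be any set of \emph{descriptions}. A description $\sigma$ specifies the principal's payoff $v_\sigma\in[0,1]$ and a nonempty compact interval $J_\sigma\subset\bfr_+$. A project is a pair $(\sigma,u)$ with $u\in J_\sigma$, and proposing it reveals $\sigma$. In GS every $J_\sigma$ is a point. In the preceding sections every $J_\sigma$ is $[c,1]$.

A \emph{chain} is a finite set $S\subseteq\Sigma$ whose members have distinct $v_\sigma$. Let $S^-$ be $S$ without the member with the highest $v_\sigma$. Call $r\geqslant0$ \emph{attainable} if some implementable choice function has $\wcr\leqslant r$.

\begin{theorem}[General domains]\label{th:general}
Let $K=\infty$.
\begin{enumerate}[(i)]
\item The level $r$ is attainable if and only if there are lotteries $x^S$ on the chains $S$, with $x^\emptyset=0$, such that for every nonempty $S$,
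\begin{equation}\label{eq:chain}
v\cdot x^S\geqslant\max_{\sigma\in S}v_\sigma-r,\qquad
u\cdot x^S\geqslant u\cdot x^{S^-}\quad\text{for all }u\in\prod_{\sigma\in S}J_\sigma.
\end{equation}
Every attainable level is attainable without messages.
\item Suppose both payoffs are observed and $D\subseteq\bfr_+\times[0,1]$ is arbitrary. The least attainable level is \eqref{eq:pair}, with $\sup\emptyset=0$. Proposals of two projects suffice.
\item Suppose only $v$ is observed and $D\subseteq\bfr_+\times[0,1]$ is compact and convex, with $v$ ranging over $[\uv,\bar v]$. Then $r$ is attainable if and only if, for each $b\in[\uv,\bar v]$, there are subprobability measures $x_t$ on $[b,t]$, for $b\leqslant t\leqslant\bar v$, such that $\int v\,dx_t\geqslant t-r$, and $\int u\,dx_t$ is nondecreasing in $t$ for every continuous function $u$ with $(u(v),v)\in D$ for all $v$.
\end{enumerate}
\end{theorem}

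For $v>0$, the reciprocal of the fraction in \eqref{eq:pair} is $\frac1{v'-v}+\frac{u}{v(u-u')}$. On a rectangle it is smallest at $u=1$ and $(u',v')=(c,1)$, which gives \eqref{eq:gs}.

\section{Conclusion}

A principal who observes the agent's payoffs needs to guard only against types with one or two projects, whatever the domain. A principal who does not observe them must guard against long chains of projects, and a random hurdle is an optimal way to do so. Two questions remain open. We have not computed $R_K$ when $K\geqslant2$ and $R_K>R^m$. Under general partial verification we have an exact characterization, but no closed form.

\section{Proofs}

\subsection{Proof of Theorem \ref{th:single}}

For a given mechanism, let $\alpha(v)$ be the supremum over messages of the probability that a project worth $v$ to the principal is approved.

Suppose $c=0$, so that $R^s=\min\{1-\uv,1/2\}$. The stated rule has regret at most $R^s$ if the agent proposes his favorite approved project whenever he has one. For the lower bound let $v=1-R^s$. If $\alpha(v)>0$, the type with projects $(1,v)$ and $(0,1)$ proposes the first, and the regret is at least $R^s$. If $\alpha(v)=0$, the singleton $(1,v)$ causes regret $v\geqslant R^s$.

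Now let $c>0$ and $\Theta=\sum_{k\geqslant0}c^{\binom k2}$, so that $r_n\to1/\Theta$. Given $r\geqslant0$, put $t_0=1$ and $t_{k+1}=(t_k-r)/c^k$. By induction,
\begin{equation}\label{eq:tn}
c^{\binom n2}t_n=1-r\sum_{k<n}c^{\binom k2}.
\end{equation}
Hence $t_n\leqslant\uv$ if and only if $r\geqslant r_n$.

(i) Suppose $\wcr\leqslant r<R^s$. By \eqref{eq:tn}, every $t_n$ exceeds $\uv$ and $t_n\to\infty$. Let $N$ be the first index with $t_{N+1}>t_N$. We show by induction on $k\leqslant N$ that $\alpha\leqslant c^k$ on $[\uv,t_k)$. This is clear for $k=0$. Let $k<N$ and $v\in[\uv,t_{k+1})$. Choose $w\in(v,t_k)$ with $w-c^kv>r$. If $\alpha(v)>c\,\alpha(w)$, the type with projects $(1,v)$ and $(c,w)$ proposes the first, and the regret is at least $w-c^kv>r$. So $\alpha(v)\leqslant c\,\alpha(w)\leqslant c^{k+1}$, completing the induction. The inequality $t_{N+1}>t_N$ means $(1-c^N)t_N>r$. A singleton with $v$ just below $t_N$ then causes regret above $r$, a contradiction.

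(ii) Let $r=R^s$. Suppose the infimum defining $R^s$ is attained, and let $n$ be the first index with $t_n\leqslant\uv$. If $t_{k+1}\geqslant t_k$ for some $k<n$, then $(1-c^k)t_k\geqslant r$. This inequality passes from $k$ to $k+1$, so the sequence never falls again, which is impossible. If the infimum is not attained, then $r=1/\Theta$, and $t_k=r\sum_{i\geqslant0}c^{ik+\binom i2}$ decreases strictly to $r$. In both cases the tiers are well defined, and any project outside them has $v\leqslant r$. We count $v=1$ in tier $0$.

If the agent's highest occupied tier is $k$, his favorite project in it gives him at least $c^{k+1}$, and lower tiers give at most $c^{k+1}$. Proposing that project is optimal and leaves regret at most $t_k-c^kt_{k+1}=r$. If no tier is occupied, the regret is also at most $r$. \qed

\subsection{Proof of Theorem \ref{th:multi}}

In this subsection and the next, $R=R^m$. The operator $T$ is linear and preserves order. Since $(Th)(y)=\frac{y}{1-c}\int_c^1h(yz)\,dz$, it maps nonnegative nondecreasing functions to functions of the same kind. By induction,
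\begin{equation}\label{eq:an}
(T^n1)(y)=a_ny^n,\qquad a_n=\prod_{k=1}^n\frac{1+c+\dots+c^{k-1}}k\leqslant\frac{(1-c)^{-n}}{n!}.
\end{equation}

\begin{claim}\label{cl:g}
Equation \eqref{eq:Rm} has a unique solution, and $0<R<1-\uv$. Let $q_0=1-R/\uv$ if $\uv>R$, and $q_0=0$ otherwise. The function $g$ is continuous. It equals $\uv$ on $[0,q_0)$. On $[q_0,1]$ it is strictly increasing and equals $R+Tg$. Equations \eqref{eq:g} and \eqref{eq:log} hold, and \eqref{eq:series} holds if $\uv\leqslant1/\sum_na_n$. If $c>0$, then $q_0\geqslant c$ if and only if $\uv\geqslant v^*$.
\end{claim}

\begin{proof}
By \eqref{eq:an}, the series for $g_r$ converges uniformly in $y$ and locally uniformly in $r$. Since $\phi_r(1)=r$, the map $r\mapsto g_r(1)$ is continuous and strictly increasing. It equals $\uv$ at zero and exceeds $\uv+r$ for $r>0$. This proves the first statement.

The series gives $g_r=\uv+\phi_r+T(g_r-\uv)$, that is,
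\begin{equation}\label{eq:gr}
g_r(y)=\max\{\uv(1-y),r\}+(Tg_r)(y).
\end{equation}
On $[0,q_0)$ every $T^n\phi_R$ vanishes, so $g=\uv>R+Tg$ there. On $[q_0,1]$ we have $g=R+Tg\geqslant\uv$. This proves \eqref{eq:g}. Every term of the series is nondecreasing, and $T\phi_R$ is strictly increasing on $[q_0,1]$.

If $r\geqslant\uv$, iterating \eqref{eq:gr} gives $g_r(y)=r\sum_na_ny^n$, which yields \eqref{eq:series}. If $0<r\leqslant(1-c)\uv$, then $g_r=\uv$ up to the point $1-r/\uv\geqslant c$, and $(1-c)g_r'=g_r-c\uv$ beyond it. So
\[
g_r(1)=c\uv+(1-c)\uv\exp\frac{r}{(1-c)\uv}.
\]
At $r=(1-c)\uv$ this equals $\uv/v^*$. Hence $R\leqslant(1-c)\uv$ if and only if $\uv\geqslant v^*$, and then \eqref{eq:log} holds. For $c>0$, the inequality $R\leqslant(1-c)\uv$ is equivalent to $q_0\geqslant c$.
\end{proof}

It follows that $q$ is continuous on $[\uv,1]$, where it ranges over $[q_0,1]$, and that
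\begin{equation}\label{eq:value}
(Tg)(q(t))=\max\{t,g(0)\}-R\qquad\text{for }t\in[\uv,1].
\end{equation}

\subsubsection*{The upper bound}

\begin{claim}\label{cl:upper}
Proposing the Pareto frontier is a best response, and $\wcr(f^*)\leqslant R$.
\end{claim}

\begin{proof}
Let $p=q(\max_iv_i)$. For $0<y\leqslant p$, let $B(y)=\max\{u_i:v_i\geqslant g(y)\}\in[c,1]$. A proposal with highest score $p'\leqslant p$ gives the agent at most $(TB)(p')$. Moreover,
\[
(1-c)\bigl[(TB)(p)-(TB)(p')\bigr]=\int_{p'}^pB-\int_{cp'}^{cp}B\geqslant c(p-p')-c(p-p')=0.
\]
The frontier has highest score $p$. At each hurdle it yields the agent's favorite project among all available ones that clear the hurdle, with ties resolved in the principal's favor. So it gives him $(TB)(p)$ and is optimal. The principal gets at least $(Tg)(p)\geqslant\max_iv_i-R$, by \eqref{eq:value}.
\end{proof}

\subsubsection*{The lower bound}

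We first extract from an arbitrary mechanism one family of lotteries that every preference of the agent ranks in the same order. We then compare this family with the hurdle. We keep $K$ general for later use.

Let $X$ be the set of subprobability measures on $[\uv,1]$. It is convex, and it is compact and metrizable in the weak topology. Let $\mathcal U$ be the set of continuous functions $u:[\uv,1]\to[c,1]$. Write $x\preceq x'$ if $\int u\,dx\leqslant\int u\,dx'$ for all $u\in\mathcal U$. By approximation in $L^1(x+x')$, the inequality then holds for all Borel $u$ with values in $[c,1]$. The relation $\preceq$ is closed, transitive, and preserved by mixtures.

\begin{claim}\label{cl:sets}
There are nonempty compact sets $F_t\subseteq X$, for $t\in[\uv,1]$, such that:
\begin{enumerate}[(a)]
\item each $x\in F_t$ is carried by $[\uv,t]$, satisfies $\int v\,dx\geqslant t-R_K$, and, if $K$ is finite, has at most $K$ points in its support;
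\item for each $u\in\mathcal U$, $\max_{x\in F_t}\int u\,dx$ is nondecreasing in $t$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $f$ be implementable with $\wcr(f)\leqslant r$. A finite set $V\subset[\uv,1]$ and a vector $u\in[c,1]^V$ define a type, whose lottery we view as an element $f(V,u)$ of $X$. The convex function $U(V,\cdot)$ is differentiable on a dense subset of $[c,1]^V$. At such a point, every optimal report yields the same lottery, namely the gradient. There $f(V,u)$ has at most $K$ support points.

Let $F_t$ be the closure of the set of these lotteries, over all $V$ with $\max V=t$ and all points of differentiability. Property (a) holds with $r$ in place of $R_K$, because its conditions are closed. By \eqref{eq:ic}, density, and the continuity of $U(V,\cdot)$,
\[
\max_{x\in F_t}\int u\,dx=\sup_{V:\,\max V=t}U(V,u|_V)\qquad\text{for }u\in\mathcal U.
\]
Adding a point $t'>t$ to $V$ does not lower $U$, so (b) holds.

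Now let $r\downarrow R_K$. The nonempty compact subsets of $X$ form a compact space under the Hausdorff metric. By Tychonoff's theorem, all the sets $F_t$ converge along a common subnet. The limits satisfy (a) and (b).
\end{proof}

Let $M_t$ be the closed convex hull of $F_t$.

\begin{claim}\label{cl:extend}
For each $s$ and each $z\in M_s$, there are $z_t\in M_t$, for $t\in[s,1]$, such that $z_s=z$ and $z_t\preceq z_{t'}$ whenever $t\leqslant t'$.
\end{claim}

\begin{proof}
We use the following case of the minimax theorem of Sion (1958). If $M$ and $\mathcal U$ are convex subsets of topological vector spaces, $M$ is compact, and $\Phi$ is affine and continuous in each variable, then $\max_M\inf_{\mathcal U}\Phi=\inf_{\mathcal U}\max_M\Phi$. For $x\in M_t$ and $t'>t$, it gives
\[
\max_{x'\in M_{t'}}\ \inf_{u\in\mathcal U}\int u\,d(x'-x)=\inf_{u\in\mathcal U}\ \max_{x'\in M_{t'}}\int u\,d(x'-x)\geqslant0,
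\]
where the inequality is (b). So some $x'\in M_{t'}$ has $x\preceq x'$. Repeating this step from $z$, we can satisfy the requirements on any finite set of indices. The requirements are closed and $\prod_tM_t$ is compact, so all of them can be satisfied together.
\end{proof}

An \emph{$r$-path} is a $\preceq$-nondecreasing family $(x_t)_{t\in[\uv,1]}$ in $X$ such that $x_t$ is carried by $[\uv,t]$ and $\int v\,dx_t\geqslant t-r$. By Claim \ref{cl:extend}, there is an $R_K$-path with $x_t\in M_t$ for all $t$.

For $t>g(0)$, let $\mu_t$ be the image under $g$ of the measure with density $1/(1-c)$ on $[cq(t),q(t)]$. It has mass $q(t)$ and support $[g(cq(t)),t]$, and $\int v\,d\mu_t=t-R$.

\begin{claim}\label{cl:path}
If $(x_t)$ is an $r$-path with $r\leqslant R$, then $r=R$ and $x_t=\mu_t$ for all $t>g(0)$.
\end{claim}

\begin{proof}
Let $m(t)$ be the mass of $x_t$, and put $m(t)=0$ for $0\leqslant t<\uv$. Testing $\preceq$ with $u=1$ shows that $m$ is nondecreasing. Let $u_s$ equal $1$ on $[\uv,s]$ and $c$ on $(s,1]$. For $\uv\leqslant s<t$, testing with $u_s$ gives $m(s)\leqslant m(t)-(1-c)\,x_t((s,1])$. Also $x_t((s,1])\leqslant m(t)$. Therefore, for all $s\in[0,1]$,
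\begin{equation}\label{eq:tail}
x_t((s,1])\leqslant\frac1{1-c}\,\leb\{y\in[cm(t),m(t)]:y>m(s)\}.
\end{equation}
For $y\in(0,1]$ let $G(y)=\leb\{s\in[0,1]:m(s)<y\}$. This function is nondecreasing and at least $\uv$. Integrating \eqref{eq:tail} over $s$ yields
\[
t-r\leqslant\int v\,dx_t\leqslant(TG)(m(t)).
\]
If $\uv\leqslant t<G(y)$, then $m(t)<y$, so $t-r\leqslant(TG)(y)$. Hence
\begin{equation}\label{eq:G}
G\leqslant\max\{\uv,\ R+TG\}.
\end{equation}
Subtracting \eqref{eq:g} gives $(G-g)^+\leqslant T(G-g)^+$. By iteration, $(G-g)^+\leqslant T^n1\to0$. So $G\leqslant g$, and
\begin{equation}\label{eq:end}
1-r\leqslant(TG)(m(1))\leqslant(TG)(1)\leqslant(Tg)(1)=1-R.
\end{equation}
This proves $r=R$.

Equality in \eqref{eq:end} gives $G=g$ almost everywhere on $[c,1]$. On $(0,q_0]$ both functions equal $\uv$. If $y>q_0$ and $G(y)=g(y)$, then $G(y)>\uv$, and \eqref{eq:G} forces $(TG)(y)=(Tg)(y)$. In that case $G=g$ almost everywhere on $[cy,y]$. By induction, $G=g$ almost everywhere on each $[c^n,1]$, and hence on $(0,1]$.

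By \eqref{eq:inverse} and Fubini's theorem, $\int_0^1|m-q|=\int_0^1|G-g|=0$. Since $m\leqslant1$ is monotone, $q$ is continuous on $[\uv,1]$, and $q(1)=1$, we get $m=q$ on $(\uv,1]$. For $t>g(0)$, the right side of \eqref{eq:tail} is therefore $\mu_t((s,1])$ for almost every $s$. Since $\int v\,dx_t\geqslant t-R=\int v\,d\mu_t$, the two tails agree almost everywhere, and so everywhere by right-continuity. The masses also agree, so $x_t=\mu_t$.
\end{proof}

Claim \ref{cl:path} gives $R_K\geqslant R$ for every $K$. Together with Claim \ref{cl:upper}, this proves (i) and (ii).

\subsubsection*{Admissibility}

Suppose a mechanism implements $f$, and $v\cdot f(A)\geqslant v\cdot f^*(A)$ for every $A$. Let $U$ be the agent's value under this mechanism. For a nonempty list $v$ with highest score $p$, let
\[
U^*(v,u)=\frac1{1-c}\int_{cp}^p\max\{u_i:v_i\geqslant g(y)\}\,dy,\qquad W=U-U^*.
\]
We omit the argument $v$ when it is fixed. Let $C=\{\lambda u:\lambda>0,\ u\in[c,1]^I\}$. A nonzero $u\geqslant0$ lies in $C$ exactly when $\min_iu_i\geqslant c\max_iu_i$.

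At a type $A$, the right derivative of $U^*$ in the direction $v$ is $v\cdot f^*(A)$, because $f^*$ resolves ties in the principal's favor. By \eqref{eq:ic}, that of $U$ is at least $v\cdot f(A)$. By homogeneity,
\begin{equation}\label{eq:deriv}
\lim_{\varepsilon\downarrow0}\frac{W(u+\varepsilon v)-W(u)}{\varepsilon}\geqslant0\qquad\text{for all }u\in C.
\end{equation}

\begin{claim}\label{cl:Wpos}
For every list $v$, $W\geqslant0$ on $C$.
\end{claim}

\begin{proof}
We use induction on the number $n$ of projects. If $p=0$, then $U^*=0$ and there is nothing to prove. Let $p>0$. If $n=1$, then $v_1>0$ and $f^*$ approves with probability $p$. So $f$ approves with probability at least $p$, and $W\geqslant0$.

Let $n\geqslant2$, and scale $u$ into $[c,1]^I$. Since $g(p)=\max_iv_i$, some project with the highest $v_i$ has positive probability under $f^*$. If another project has probability zero, deleting it leaves $p$ and $U^*$ unchanged and does not raise $U$. The induction hypothesis then applies.

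Otherwise we can label the projects so that $v_1<\dots<v_n$ and $u_1>\dots>u_n$, and we have $q(v_1)>cp$. Let
\[
u'=u-\frac{u_n-cu_1}{v_n-cv_1}\,v.
\]
On the segment from $u'$ to $u$, the coordinates are strictly decreasing in $i$, and the last is at least $c$ times the first. So the first is positive and the segment lies in $C$. By \eqref{eq:deriv}, $W(u)\geqslant W(u')$.

Now $u'_n=cu'_1$. Let $p'=q(v_{n-1})$. Deleting project $n$ moves the window from $[cp,p]$ to $[cp',p']$. This changes $U^*(u')$ by $(p-p')(cu'_1-u'_n)/(1-c)=0$, and it does not raise $U(u')$. By induction $W(u')\geqslant0$.
\end{proof}

For $u\in C$, let $n$ now index a project with the highest $v_i$, and with the highest $u_i$ among such projects. For $s\geqslant0$ define
\[
u(s)_i=\max\{u_i+sv_i,\ u_n+sv_n\}.
\]
The coordinates of $u(s)$ lie between $u_n+sv_n$ and $\max_iu_i+sv_n$, so $u(s)\in C$. Since project $n$ clears every hurdle,
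\begin{equation}\label{eq:same}
U^*(u(s))=U^*(u+sv).
\end{equation}

\begin{claim}\label{cl:Wneg}
For every list $v$, $W\leqslant0$ on $C$.
\end{claim}

\begin{proof}
We first show that, for a given list, it suffices to prove $U(v,\one)\leqslant p$, where $\one$ is the vector of ones. We have
\[
u+(s+\varepsilon)v\leqslant u(s)+\varepsilon v\leqslant u(s+\varepsilon),
\]
and by \eqref{eq:same} the function $U^*$ takes the same value at these three vectors. So $W(u(s+\varepsilon))\geqslant W(u(s)+\varepsilon v)$. By \eqref{eq:deriv}, the Lipschitz function $s\mapsto W(u(s))$ is nondecreasing. Also $W(u)\leqslant W(u(0))$. For large $s$, the vector $u(s)$ is a nonnegative multiple of $\one$. Since $U^*(v,\one)=p$, the reduction follows.

If $p=1$, the bound $U(v,\one)\leqslant p$ is automatic. Suppose the claim holds for all lists with highest score $p'$, and let $cp'\leqslant p<p'$. Add the project $(c,g(p'))$ to the type with payoffs $(\one,v)$. The new highest score is $p'$, so
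\[
U(v,\one)\leqslant U^*\bigl((v,g(p')),(\one,c)\bigr)=\frac{(p-cp')+c(p'-p)}{1-c}=p.
\]
Starting from $p'=1$, finitely many such steps reach any $p>0$. If $p=0$, then $q_0=0$. Adding $(1,g(p'))$ gives $U(v,\one)\leqslant p'$ for every $p'\in(0,1]$, which completes the proof.
\end{proof}

Thus $U=U^*$ on $C$. For any type $A$ and $s>0$, \eqref{eq:ic} and \eqref{eq:same} give
\[
U^*(u)+s\,v\cdot f(A)=(u+sv)\cdot f(A)\leqslant U(u(s))=U^*(u+sv).
\]
Subtracting $U^*(u)$, dividing by $s$, and letting $s\downarrow0$ yields $v\cdot f(A)\leqslant v\cdot f^*(A)$. So $f$ is not strictly better at any type, which proves (iii). \qed

\subsection{Proof of Theorem \ref{th:K}}

By Claim \ref{cl:g}, we have $c\leqslant q_0$ in cases (i) and (ii), and $c>q_0$ in case (iii).

\begin{claim}
If $c\leqslant q_0$, regret $R$ is attained with $K=3$. If $c=0$, it is attained with $K=2$.
\end{claim}

\begin{proof}
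The agent names $p\in[c,1]$ and two nonnegative vectors $x,z$ on his proposal such that
\[
|x|=\frac{c(1-p)}{1-c},\qquad |z|=\frac{p-c}{1-c},\qquad v\cdot z\geqslant\frac1{1-c}\int_c^pg.
\]
The mechanism uses the lottery $x+z$, whose mass is $p$. Any other report is rejected. Since $\int_{cp}^cg=\uv c(1-p)$, the principal gets at least $(Tg)(p)$.

Ignore the limit $K$ for the moment. The triples $(p,x,z)$ feasible for a nonempty type form a nonempty compact set. Among the optimal ones, take one with the largest $p$. Let $\bar p=q(\max_iv_i)$, and suppose $p<\bar p$. Add mass $(\bar p-p)/(1-c)$ to $z$ on a project with the highest $v_i$, and remove $c$ times this mass from $x$. The result is feasible with $\bar p$ in place of $p$, and the agent is no worse off. This contradicts the choice of $p$. So $p\geqslant\bar p$, and the regret is at most $R$ by \eqref{eq:value}.

With this $p$ fixed, an optimal $x$ can be placed on one project. The vector $z$ solves a linear program with two constraints besides nonnegativity, so it can be placed on two. If $c=0$, then $x=0$.
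\end{proof}

For the converse, suppose $K$ is finite and $R_K=R$. By Claims \ref{cl:sets}--\ref{cl:path}, there is an $R$-path $(x_t)$ with $x_t=\mu_t\in M_t$ for all $t>g(0)$.

If $K=1$, every member of $F_1$ is carried by $[1-R,1]$, and hence so is $\mu_1$. But $\mu_1$ is a nondegenerate probability measure with mean $1-R$. This contradiction completes (i), and also excludes $K=1$ in the other cases.

Let $c>0$, put $\beta(t)=g(cq(t))$, and fix $s\in(g(c),1)$. Since $\mu_s$ lies in the closed convex hull of the compact set $F_s$, we can write $\mu_s=\int z\,\nu(dz)$ for a probability measure $\nu$ on $F_s$.

\begin{claim}\label{cl:split}
If $s\leqslant t<t'\leqslant1$, then $\nu$-almost every $z$ satisfies
\begin{equation}\label{eq:reserve}
z\bigl([\beta(t),\beta(t')]\bigr)\geqslant c(t'-t).
\end{equation}
\end{claim}

\begin{proof}
Suppose \eqref{eq:reserve} fails on a set of $\nu$-measure $\lambda>0$. Averaging over this set and over its complement gives $\mu_s=\lambda z+(1-\lambda)z'$, where $z,z'\in M_s$ and $z$ violates \eqref{eq:reserve}. (If $\lambda=1$, take $z'=z$.) Extend $z$ and $z'$ by Claim \ref{cl:extend}. The family that equals $x_\tau$ for $\tau<s$ and $\lambda z_\tau+(1-\lambda)z'_\tau$ for $\tau\geqslant s$ is an $R$-path. By Claim \ref{cl:path},
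\[
\lambda z_\tau+(1-\lambda)z'_\tau=\mu_\tau\qquad\text{for }\tau\geqslant s.
\]
So $z_\tau$ is carried by $[\beta(\tau),\tau]$, and $\int v\,dz_\tau=\tau-R$.

Let $\delta=z_{t'}-z_t$. Note that $\beta(t')\leqslant g(c)<s\leqslant t$. For $w\in[\beta(t'),t]$, let $u_w$ be the step function from the proof of Claim \ref{cl:path}. Since $cq(t')\leqslant q(w)\leqslant q(t)$, direct integration gives
\[
\int u_w\,d\mu_t=q(w)=\int u_w\,d\mu_{t'}.
\]
Both extensions are $\preceq$-nondecreasing, so $\int u_w\,d\delta=0$. Thus $u_w$ minimizes $\int u\,d\delta$ over Borel functions with values in $[c,1]$. It follows that $\delta\leqslant0$ on $[\uv,w]$ and $\delta\geqslant0$ on $(w,1]$.

Taking $w=\beta(t')$ shows that the negative part $\delta^-$ is carried by $[\uv,\beta(t')]$ and that $|\delta^-|=c|\delta^+|$. Since $\delta^-\leqslant z_t$, it is in fact carried by $[\beta(t),\beta(t')]$. Also $t'-t=\int v\,d\delta\leqslant|\delta^+|$. Hence
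\[
z_t\bigl([\beta(t),\beta(t')]\bigr)\geqslant|\delta^-|\geqslant c(t'-t).
\]
If $t>s$, the same sign argument for the pair $(s,t)$, with $w=s$, gives $z_t\leqslant z_s$ on $[\uv,s]$. So $z=z_s$ satisfies \eqref{eq:reserve}, a contradiction.
\end{proof}

In case (iii), choose $s$ close enough to $1$ that $cq(s)>q_0$. Then $\beta$ is strictly increasing on $[s,1]$. Apply Claim \ref{cl:split} to $K+1$ disjoint nondegenerate closed subintervals of $[s,1]$. Almost every $z$ has at least $K+1$ support points, contrary to Claim \ref{cl:sets}.

In case (ii), suppose $K=2$. Here $\beta\equiv\uv=g(c)$. Choose $s\in(\uv+R,1)$. By Claim \ref{cl:split}, almost every $z$ has an atom at $\uv$. Since $\int v\,dz\geqslant s-R>\uv$, its other support point is at least $s-R$. So $\mu_s$ gives no mass to $(\uv,s-R)$. This is impossible, because its support is $[\uv,s]$. \qed

\subsection{Proof of Theorem \ref{th:general}}

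(i) Suppose $f$ is implementable with $\wcr(f)\leqslant r$. For a chain $S$, let $M_S$ be the closed convex hull of the lotteries $f(S,u)$, over $u\in\prod_{\sigma\in S}J_\sigma$. Every member of $M_S$ satisfies the first inequality in \eqref{eq:chain}. The type $(S,u)$ can imitate any type with descriptions $S^-$. So for each $x\in M_{S^-}$ and each $u$, we have $\max_{x'\in M_S}u\cdot(x'-x)\geqslant0$. By the minimax theorem, a single $x'\in M_S$ works for all $u$. Choose $x^S\in M_S$ in this way, by induction on $|S|$.

Conversely, suppose \eqref{eq:chain} holds. Use $x^S$ if the proposed projects have distinct $v$ and descriptions $S$, and reject otherwise. Each type has an optimal proposal that is a chain, possibly empty. If it contains no project with the highest available $v$, adding one keeps it optimal. The regret is then at most $r$, and no message is used.

(ii) Let $a=(u,v)$ and $b=(u',v')$, with $u>u'$ and $0<v<v'$. (Pairs with $v=0$ contribute zero to \eqref{eq:pair}.) Under \eqref{eq:chain}, the lottery $x^{\{a\}}$ gives the agent at least $u(1-r/v)$, and $x^{\{a,b\}}$ puts at most $r/(v'-v)$ on $a$. Hence
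\begin{equation}\label{eq:two}
u\left(1-\frac rv\right)\leqslant u'+(u-u')\frac r{v'-v}.
\end{equation}
This says exactly that $r$ is at least the fraction in \eqref{eq:pair}.

Conversely, let $r$ equal \eqref{eq:pair}. Put $L(u,v)=u(1-r/v)$ if $v>r$, and $L(u,v)=0$ otherwise. Given a nonempty chain $S$, let $b=(u',v')$ be its highest member and let $a=(u,v)$ maximize $L$ on $S$. The lotteries on $\{a,b\}$ that give the principal at least $v'-r$ form a convex set. One of them gives the agent $L(b)\leqslant L(a)$. Another gives him at least $L(a)$: take $b$ for sure if $u'\geqslant u$, take $a$ for sure if $v'-v\leqslant r$, and otherwise put $r/(v'-v)$ on $a$ and the rest on $b$, using \eqref{eq:two} when $L(a)>0$. So some lottery $x^S$ in the set gives him exactly $\max_SL$, and \eqref{eq:chain} holds.

In the resulting mechanism, it is optimal to propose a maximizer of $L$, together with a project with the highest $v$ if the maximizer is not itself one. So two projects suffice.

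(iii) Here descriptions are the values of $v$. Suppose $r$ is attainable, and fix $b$. For a finite $V\subset[b,\bar v]$, the lotteries from (i) on the initial segments of $V$ satisfy all the requirements that involve only indices in $V$. The requirements are closed, so compactness gives the whole family, as in Claim \ref{cl:extend}.

Conversely, let $S$ be a chain with lowest value $b$ and highest value $t$. Draw a value from the measure $x_t$ associated with $b$, and round it at random to the adjacent points of $S$, preserving its mean. This defines $x^S$, and $v\cdot x^S\geqslant t-r$. Let $u$ be any feasible vector of agent payoffs on $S$. Since $D$ is convex, the piecewise linear interpolation of $u$ extends to a continuous function $\hat u$ with $(\hat u(v),v)\in D$ for all $v$. Then $u\cdot x^S=\int\hat u\,dx_t$. If $S^-$ is nonempty, it has the same lowest value, so $u\cdot x^{S^-}=\int\hat u\,dx_{\max S^-}\leqslant u\cdot x^S$. If $S^-$ is empty, the inequality follows from $u\geqslant0$. So \eqref{eq:chain} holds. \qed

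\subsection{Proof of Proposition \ref{pr:asym}}

Write $c=e^{-\eta}$, so that $\eta\sim1-c$. Comparison with an integral gives
\[
\frac1{R^s}=\sum_{n\geqslant0}e^{-\eta n(n-1)/2}\sim\sqrt{\frac{\pi}{2\eta}}.
\]
Next, $1/R^m=\sum_na_n$. The ratio $a_k/a_{k-1}=\frac1k\sum_{j<k}e^{-\eta j}$ decreases in $k$, and its logarithm is $-\eta(k-1)/2+O(\eta^2k^2)$. Fix $L>0$ and let $N=\lceil L/\sqrt\eta\,\rceil$. Uniformly for $n\leqslant N$, we have $\ln a_n=-\eta n^2/4+o(1)$. So
\[
\sqrt\eta\sum_{n\leqslant N}a_n\to\int_0^Le^{-x^2/4}\,dx.
\]
Bounding the remaining terms by a geometric series with ratio $a_N/a_{N-1}$ gives
\[
\limsup_{\eta\to0}\ \sqrt\eta\sum_{n>N}a_n\leqslant\frac2L\,e^{-L^2/4}.
\]
Letting $L\to\infty$ yields $\sum_na_n\sim\sqrt{\pi/\eta}$. \qed

\end{document}
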